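\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\cR{{\mathcal R}}
\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}

\title{A short proof of the coning theorem for $k$-fold circuits\\ in rigidity matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hewetson, Jackson, Nixon and Smith showed that the cone of a $k$-fold $\cR_d$-circuit is a $k$-fold $\cR_{d+1}$-circuit, and gave two conditions under which a pair of cone edges lie in different parts of its principal partition. We give a short, self-contained proof. The stress on each cone edge is a linear function of a vector of free parameters, and the theorem follows by evaluating at vectors with at most two non-zero entries. The same formula determines the principal partition of the cone exactly in terms of the stresses of the original graph. It also yields a corrected form of their theorem on almost cones.
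\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ in $\RR^d$ consists of a finite simple graph $G=(V,E)$ and a map $p:V\to\RR^d$. It is \emph{generic} when the coordinates of $p$ are algebraically independent over $\QQ$. The linear dependencies among the edge-length constraints of a generic framework define the \emph{rigidity matroid} $\cR_d(G)$. One of the few tools for moving between dimensions is the \emph{cone} $G*v$, in which a new vertex $v$ is made adjacent to all of $V$. Whiteley \cite{Wcone} proved that $G$ is independent in $\cR_d$ exactly when $G*v$ is independent in $\cR_{d+1}$. Garamv\"olgyi, Gortler and Jord\'an \cite{GGJ} proved the corresponding statement for circuits.

Jackson, Nixon and Smith \cite{JNS} extended Lov\'asz's double circuits \cite{Lov} to \emph{$k$-fold circuits}, the unions of circuits whose size exceeds their rank by $k$. Each has a \emph{principal partition}, which records the pairs of elements whose deletion lowers the rank. Hewetson, Jackson, Nixon and Smith \cite{HJNS} showed that coning preserves $k$-fold circuits. Their main result \cite[Theorem 4.3]{HJNS} gives two sufficient conditions for a pair of cone edges to lie in different parts of the new principal partition. Its proof uses the results of \cite{Wcone,GGJ}, starts from a cone whose base lies in a hyperplane, and lifts up to two vertices in succession, tracking stresses and an auxiliary $k$-fold circuit through the perturbations.

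We prove this theorem (Theorem~\ref{thm:main} below) from the definitions. One calculation expresses the stresses of a generic cone through those of $G$ and a vector $t\in\RR^V$ (Lemma~\ref{lem:cone}). The dependence on $t$ is linear, and we are free to test any value of $t$, including degenerate ones that correspond to no framework. One test vector settles the first condition of the theorem and two settle the second.

The correspondence between the stresses of a graph and of its cone is due to Whiteley \cite{Wcone}; see also \cite[Theorem 3.1]{SW}. The rescaling of stresses as vertices slide along the cone edges is likewise known \cite{CW,CGT}. In the bipartite setting, Tyomkyn \cite[Lemma 4.1]{Tyo} writes the stresses on the cone edges as linear forms in generic parameters to show that coning preserves circuits. The two vertices on which our test vectors are supported are those lifted in \cite{HJNS}. Our contribution is to replace the perturbation argument by an evaluation of these linear forms.

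Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:coning} contains the whole proof. Section~\ref{sec:app} gives further consequences: an exact criterion for two cone edges to share a part, a negative answer to a question in \cite{HJNS} about rigid graphs, and a characterisation of minimally rigid almost cones. The last of these shows that a hypothesis of \cite[Theorem 4.10]{HJNS} has to be amended. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rigidity theory}

An \emph{(equilibrium) stress} of $(G,p)$ is a vector $\omega\in\RR^E$ such that the \emph{force}
\[
\sum_{w\in N_G(u)}\omega_{uw}\,\bigl(p(w)-p(u)\bigr)
\]
vanishes at every vertex $u$. Stresses are the linear dependencies among the rows of the rigidity matrix, and $\cR_d(G)$ is the row matroid of this matrix for any generic $p$. We write $r_d(G)$ for its rank. A graph with $|V|\geq d$ is \emph{$\cR_d$-rigid} if $r_d(G)=d|V|-\binom{d+1}{2}$, and \emph{minimally} so if it is also independent.

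Throughout, we fix a generic $p$ and let $W$ be the space of stresses of $(G,p)$, so that $\dim W=|E|-r_d(G)$. Each edge $e$ gives a linear functional
\[
\varphi_e\in W^*,\qquad \varphi_e(\omega)=\omega_e ,
\]
and we put $\varphi_{uw}=0$ when $u,w$ are non-adjacent. Call $F\subseteq E$ \emph{redundant} if $r_d(G-F)=r_d(G)$. The stresses of $G-F$ form the common kernel of the $\varphi_e$ with $e\in F$. Counting dimensions gives
\begin{equation}\label{eq:dual}
F\text{ is redundant}\iff \text{the functionals }\varphi_e\ (e\in F)\text{ are linearly independent.}
\end{equation}
For subsets of the edges of a cone $G*v$, redundancy always refers to $r_{d+1}$.

\subsection{$k$-fold circuits}

Let $k\geq1$. A graph $G$ without isolated vertices is a \emph{$k$-fold $\cR_d$-circuit} if $r_d(G)=|E|-k$ and each single edge is redundant. Equivalently, $\dim W=k$ and every $\varphi_e$ is non-zero. The parts of its \emph{principal partition} are the complements in $E$ of the $(k-1)$-fold circuits contained in $E$, where the empty set counts as a $0$-fold circuit.

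The parts are the parallel classes of the functionals $\varphi_e$. Indeed, a set $B\subseteq E$ avoiding $e$ is a $(k-1)$-fold circuit exactly when the stresses supported on $B$ fill the hyperplane $\ker\varphi_e$ and no $\varphi_f$ with $f\in B$ vanishes on it. This says that $E\setminus B$ is the parallel class of $e$. Hence, as in \cite{JNS}, distinct edges $e,f$ satisfy
\begin{equation}\label{eq:parts}
e,f\text{ lie in different parts}\iff \varphi_e,\varphi_f\text{ are linearly independent}\iff\{e,f\}\text{ is redundant.}
\end{equation}
A vertex is \emph{monochromatic} if its edges all lie in one part, and \emph{technicolour} otherwise.

\section{The coning operation in rigidity matroids}\label{sec:coning}

For each $u\in V$ define a linear map $\psi_u:\RR^V\to W^*$ by
\[
\psi_u(t)=\sum_{w\in N_G(u)}(t_w-t_u)\,\varphi_{uw}.
\]
If $\chi_z\in\RR^V$ is the indicator vector of a vertex $z$, then
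\begin{equation}\label{eq:test}
\psi_u(\chi_z)=\varphi_{uz}\qquad\text{for all } z\neq u.
\end{equation}
The first lemma says that $\psi_u(t)$ is the functional belonging to the cone edge $vu$.

\begin{lemma}\label{lem:cone}
Let $G=(V,E)$ be a graph. Then $r_{d+1}(G*v)=r_d(G)+|V|$. Moreover, for $F\subseteq E$ and $S\subseteq V$, the set $F\cup\{vu:u\in S\}$ is redundant in $G*v$ if and only if the functionals
\[
\varphi_e\ \ (e\in F),\qquad \psi_u(t)\ \ (u\in S)
\]
are linearly independent for at least one $t\in\RR^V$.
\end{lemma}

\begin{proof}
First take $t$ \emph{generic}, meaning that the coordinates of $p$ and $t$ together are algebraically independent. Put $P_u=(p(u),1)\in\RR^{d+1}$ and realise $G*v$ by
\[
q(v)=0,\qquad q(u)=P_u/t_u\quad(u\in V).
\]
Since $p$ and $t$ are rational functions of $q|_V$, the coordinates of $q|_V$ are algebraically independent. So $q$ has a generic translate, and this translate has the same stresses as $q$.

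Any weighting $\sigma$ of the edges of $G*v$ can be written uniquely as $\sigma_{uw}=t_ut_w\,\omega_{uw}$ for $uw\in E$ and $\sigma_{vu}=-t_u\mu_u$ for $u\in V$. Its force at $u\in V$ is
\[
\sum_w\omega_{uw}(t_uP_w-t_wP_u)+\mu_uP_u
\;=\;t_u\sum_w\omega_{uw}(P_w-P_u)+\Bigl(\mu_u-\sum_w\omega_{uw}(t_w-t_u)\Bigr)P_u ,
\]
where $w$ runs over $N_G(u)$. The last coordinate of $P_w-P_u$ is $0$ and that of $P_u$ is $1$, so the force vanishes exactly when both terms on the right do. Equilibrium at $v$ follows from equilibrium on $V$, because the forces always sum to zero. Thus $\sigma$ is a stress if and only if $\omega\in W$ and $\mu_u=\psi_u(t)(\omega)$ for all $u\in V$.

The map $\sigma\mapsto\omega$ therefore identifies the stress space of $(G*v,q)$ with $W$, which gives the rank formula. Up to non-zero scalars, the functional of $e\in E$ becomes $\varphi_e$ and that of $vu$ becomes $\psi_u(t)$. By \eqref{eq:dual}, the given set is redundant if and only if the listed functionals are independent at this $t$. Finally, linear independence is an open condition on $t$ and generic vectors are dense, so independence at any $t$ implies independence at a generic one.
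\end{proof}

We can now read off the basic facts about coning a $k$-fold circuit \cite[Lemma 4.1]{HJNS}.

\begin{lemma}\label{lem:weak}
Let $G$ be a graph without isolated vertices.
\begin{enumerate}[label=(\alph*)]
\item $G$ is a $k$-fold $\cR_d$-circuit if and only if $G*v$ is a $k$-fold $\cR_{d+1}$-circuit.
\item In that case, each part $A$ of the principal partition of $G$ extends to a part for $G*v$ by adding those edges $vu$ for which all edges of $G$ at $u$ lie in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone}, the two graphs have stress spaces of equal dimension, and a subset of $E$ is redundant in $G*v$ exactly when it is redundant in $G$. By \eqref{eq:test}, the image of $\psi_u$ is the span of the functionals $\varphi_{uw}$. If these are non-zero then $\psi_u\neq0$, so $vu$ is redundant. This proves (a). For (b), the edge $vu$ shares a part with $e\in E$ exactly when every value of $\psi_u$ is a multiple of $\varphi_e$, that is, when every $\varphi_{uw}$ is.
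\end{proof}

It remains to compare the cone edges at technicolour vertices. This is the main theorem of \cite{HJNS}.

\begin{theorem}\label{thm:main}
Let $u,x$ be distinct technicolour vertices of a $k$-fold $\cR_d$-circuit $G$. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item for some common neighbour $z$ of $u$ and $x$, the edges $uz$ and $xz$ lie in different parts of the principal partition of $G$, or
\item $N_G(u)-x\neq N_G(x)-u$.
\end{enumerate}
Then $vu$ and $vx$ lie in different parts of the principal partition of the $k$-fold $\cR_{d+1}$-circuit $G*v$.
\end{theorem}

\begin{proof}
By \eqref{eq:parts} and Lemma~\ref{lem:cone}, we need one $t$ for which $\psi_u(t)$ and $\psi_x(t)$ are linearly independent.

In case (a), take $t=\chi_z$. The two values are $\varphi_{uz}$ and $\varphi_{xz}$, which are independent by hypothesis.

In case (b), we may assume by symmetry that some $z\neq x$ is adjacent to $u$ but not to $x$. As $x$ is technicolour, it has a neighbour $y$ such that $\varphi_{xy}$ and $\varphi_{uz}$ are independent. Try both $t=\chi_y$ and $t=\chi_y+\chi_z$. By \eqref{eq:test}, each gives $\psi_x(t)=\varphi_{xy}$, while the two values of $\psi_u(t)$ differ by $\varphi_{uz}$. So at least one of these values is not a multiple of $\varphi_{xy}$.
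\end{proof}

\section{Applications to rigidity}\label{sec:app}

\subsection{The principal partition of a cone}

Conditions (a) and (b) are two ways of certifying that the maps $\psi_u$ and $\psi_x$ are not proportional. We show that, for technicolour vertices, proportionality is the only obstruction. The linear algebra involved is the classical description of two locally linearly dependent operators (see \cite{BS}), whose proof we include. Let $U_u$ denote the image of $\psi_u$, the span of the functionals of the edges at $u$.

\begin{theorem}\label{thm:exact}
Let $u,x$ be distinct vertices of a graph $G$. Then $\{vu,vx\}$ is redundant in $G*v$ if and only if $\dim(U_u+U_x)\geq2$ and the maps $\psi_u,\psi_x$ are linearly independent.

In particular, if $u,x$ are technicolour vertices of a $k$-fold $\cR_d$-circuit, then $vu$ and $vx$ lie in the same part if and only if $\psi_x=\lambda\psi_u$ for some $\lambda\in\RR$.
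\end{theorem}

\begin{proof}
Necessity is immediate from Lemma~\ref{lem:cone}. Suppose that both conditions hold but $\psi_u(t),\psi_x(t)$ are dependent for every $t$. Neither map is zero. If both have rank one, then their images are different lines, and any $t$ outside both kernels gives a contradiction.

We may therefore assume that $\psi_u$ has rank at least two. Fix $s$ with $\psi_u(s)\neq0$ and write $\psi_x(s)=\lambda\psi_u(s)$. If $\psi_u(t)$ is not a multiple of $\psi_u(s)$, then $\psi_x(t)=\lambda'\psi_u(t)$ and $\psi_x(s+t)=\lambda''\psi_u(s+t)$ for some $\lambda',\lambda''$. Linearity forces $\lambda=\lambda''=\lambda'$. Hence $\psi_x-\lambda\psi_u$ vanishes outside a proper subspace of $\RR^V$, and so vanishes everywhere, a contradiction.

The last statement follows because $\dim U_u\geq2$ when $u$ is technicolour.
\end{proof}

If $\Omega$ is the stress matrix of $\omega$, that is, the Laplacian of $G$ with edge weights $\omega$, then $\psi_u(t)(\omega)=-(\Omega t)_u$. So $\psi_x=\lambda\psi_u$ says that row $x$ is $\lambda$ times row $u$ in every stress matrix of $(G,p)$. Together with Lemma~\ref{lem:weak}, this determines the whole principal partition of the cone.

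The flexible graph $K_{6,7}$ is used in \cite{HJNS} to show that (a) and (b) cannot both be omitted from Theorem~\ref{thm:main}. The concluding section of that paper raises the possibility that they can be omitted for rigid graphs. They cannot.

\begin{example}\label{ex:K69}
Let $d=4$ and consider $K_{6,9}$ with parts $X=\{x_1,\dots,x_6\}$ and $Y=\{y_1,\dots,y_9\}$. We find its stresses following Bolker and Roth \cite{BR}. Given a stress $\omega$, put $\delta_u=\sum_w\omega_{uw}$ and $P_u=(p(u),1)$, viewed as a column vector. Equilibrium reads $\delta_uP_u=\sum_w\omega_{uw}P_w$, whence
\[
\sum_{x\in X}\delta_xP_xP_x^T=\sum_{x\in X,\,y\in Y}\omega_{xy}P_xP_y^T=\sum_{y\in Y}\delta_yP_yP_y^T.
\]
Fifteen generic points of $\RR^4$ lie on no quadric, so the matrices $P_uP_u^T$ are independent and all $\delta_u$ vanish. The stresses are therefore exactly the vectors $\omega_{xy}=\alpha_x\beta_y$. Here $\alpha$ is a fixed, nowhere zero, affine dependency of $p(X)$, and $\beta$ ranges over the $4$-dimensional space of affine dependencies of $p(Y)$.

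Thus $K_{6,9}$ is a $4$-fold $\cR_4$-circuit of rank $50=4\cdot15-10$, and is $\cR_4$-rigid. Some $\beta$ vanishes at $y_1$ but not at $y_2$, so every $x\in X$ is technicolour. Since
\[
\psi_x(t)(\omega)=\alpha_x\sum_{y\in Y}\beta_yt_y,
\]
the six maps $\psi_x$ are proportional. All six edges from $v$ to $X$ therefore lie in one part.
\end{example}

\subsection{Almost coning}

We next characterise when a cone with at most two cone edges removed is minimally rigid.

\begin{corollary}\label{cor:almost}
Let $G=(V,E)$ have at least $d$ vertices, let $S\subseteq V$ with $|S|\leq2$, and put $G'=G*v-\{vs:s\in S\}$. Then $G'$ is minimally $\cR_{d+1}$-rigid if and only if
\begin{enumerate}[label=(\roman*)]
\item $G$ is $\cR_d$-rigid and $|E|=d|V|-\binom{d+1}{2}+|S|$,
\item $G-S$ is $\cR_d$-independent,
\item every vertex of $S$ lies in an $\cR_d$-circuit of $G$, and
\item if $S=\{s_1,s_2\}$, then the maps $\psi_{s_1},\psi_{s_2}$ are linearly independent.
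\end{enumerate}
Condition (iv) follows from (iii) whenever $N_D(s_1)-s_2\neq N_D(s_2)-s_1$, where $D$ is the union of the $\cR_d$-circuits of $G$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cone}, $G'$ is minimally rigid exactly when (i) holds and $\{vs:s\in S\}$ is redundant. Assume (i), so that $\dim W=|S|$. Condition (ii) says that the spaces $U_s$ with $s\in S$ span $W^*$, and (iii) says that each is non-zero. For $|S|\leq1$, each of these conditions is equivalent to redundancy by Lemma~\ref{lem:cone}. For $|S|=2$, redundancy is equivalent to (ii) and (iv) by Theorem~\ref{thm:exact}, and (iv) implies (iii).

The edges of $D$ are those with $\varphi_e\neq0$. If, say, $z\neq s_2$ is adjacent in $D$ to $s_1$ but not to $s_2$, then $\psi_{s_1}(\chi_z)\neq0=\psi_{s_2}(\chi_z)$. As $\psi_{s_2}\neq0$ by (iii), the two maps are independent.
\end{proof}

\begin{remark}
In \cite[Theorem 4.10]{HJNS}, which is also quoted in \cite{HMN}, conditions (i)--(iii) are stated to be sufficient when $N_G(s_1)-s_2\neq N_G(s_2)-s_1$. The proof there applies Theorem~\ref{thm:main} to $D$, and the neighbourhoods do need to be taken in $D$.

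To see this, let $d=4$, $G=K_{6,9}-\{x_1y_8,x_1y_9\}$ and $S=\{x_1,x_2\}$, so that $N_G(x_1)\neq N_G(x_2)$. The stresses of $G$ are those of Example~\ref{ex:K69} with $\beta_{y_8}=\beta_{y_9}=0$. They form a $2$-dimensional space, so $G$ has $52$ edges and rank $50$. Every non-zero stress uses edges at both $x_1$ and $x_2$. Hence (i)--(iii) hold. However, $G'$ contains the copy of $K_{7,7}$ with parts $X+v$ and $\{y_1,\dots,y_7\}$. This is $\cR_5$-dependent, since the product of affine dependencies of its two parts is a non-zero stress.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{Dimensions two and three} It is asked in \cite{HJNS} whether Theorem~\ref{thm:main} holds without (a) and (b) when $d=2,3$. We have not settled this. By Theorem~\ref{thm:exact}, it is equivalent to a question that does not mention cones: in these dimensions, can the rows of two technicolour vertices be in a fixed ratio in every stress matrix of a generic framework?

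\paragraph{Deleting more cone edges} Lemma~\ref{lem:cone} applies to any $S\subseteq V$. It shows that deleting the edges from $v$ to $S$ lowers the rank exactly when the maps $\psi_s$, $s\in S$, take linearly dependent values at every $t$. It would be interesting to extend Corollary~\ref{cor:almost} to $|S|=3$ using the structure theory of such families of maps \cite{BS,dSP}.

\end{document}
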